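\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,booktabs,graphicx,tikz}

\newcommand{\medn}{\gamma_{\mathrm m}^{\infty}}
\newcommand{\grid}[2]{P_{#1}\mathbin{\square}P_{#2}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ar}[1]{\makebox[1.1em]{$#1$}}
\newcommand{\mU}{\ar{\uparrow}}
\newcommand{\mD}{\ar{\downarrow}}
\newcommand{\mL}{\ar{\leftarrow}}
\newcommand{\mR}{\ar{\rightarrow}}
\newcommand{\mS}{\ar{\circ}}
\newcommand{\ia}{\mathsf a}
\newcommand{\ib}{\mathsf b}
\newcommand{\ic}{\mathsf c}
\newcommand{\ie}{\mathsf e}
\newcommand{\ih}{\mathsf h}
\newcommand{\CB}{C{*}B}
\newcommand{\CE}{C{*}E}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
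\newtheorem{definition}[theorem]{Definition}

\title{Eternal domination of grids with a constant number of extra guards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the m-eternal domination game, guards posted on the vertices of a graph face an endless sequence of attacks. After each attack, every guard may walk along one edge, and one of them must reach the attacked vertex. On large square grids, it was conjectured that this requires only a constant number of guards more than ordinary domination. The best known bound on the difference was linear in the perimeter.

We prove the conjecture: $\lfloor (m+2)(n+2)/5\rfloor+40$ guards can defend the $m\times n$ grid for all $m,n\ge 9$. When $m,n\ge16$, this is the domination number plus $44$. The proof uses reservists resembling those of Bagan, Bousquet, Oijid and Pierron. Each side of the grid is defended separately, exchanging guards with a reserve kept in the corners, and a conserved quantity shows that four reservists per corner are enough.
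\end{abstract}

\section{Introduction}

Consider a graph $G$ in which some vertices hold one \emph{guard} each. Two players, Attacker and Defender, play the \emph{m-eternal domination game} on $G$. In every round, Attacker names an unguarded vertex. Defender then lets each guard either stay or walk to a neighbor, in such a way that the named vertex becomes guarded and no two guards share a vertex. She loses if this is impossible. The \emph{m-eternal domination number} $\medn(G)$ is the least number of guards with which she can play forever, the initial placement being her choice. It was introduced by Goddard, Hedetniemi and Hedetniemi~\cite{goddard}, as a variant of a game of Burger et al.~\cite{burger} in which a single guard moves. We refer to~\cite{survey} for a survey.

The guards must always form a dominating set, so $\medn(G)\ge\gamma(G)$, where $\gamma$ is the domination number. The gap between these parameters has been studied at length on the grids $\grid mn$. For these graphs, Gon\c{c}alves, Pinlou, Rao and Thomass\'e~\cite{gprt} confirmed a conjecture of Chang~\cite{chang} by proving that
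\begin{equation}\label{eq:gamma}
\gamma(\grid mn)=\left\lfloor\frac{(m+2)(n+2)}5\right\rfloor-4\qquad\text{for all } m,n\ge16.
\end{equation}
Exact values or bounds for $\medn$ are known for grids with two rows~\cite{gkm}, three rows~\cite{gkm,fmv,md,fv}, four rows~\cite{bfm} and five rows~\cite{vv}. On such thin grids the gap can be linear: for instance, $\medn(\grid 2n)$ is about $2n/3$, whereas $\gamma(\grid2n)$ is about $n/2$. Square grids were expected to behave differently. The following problem is recorded in the survey of Klostermeyer and Mynhardt~\cite{survey}, and is attributed to Finbow and Klostermeyer.

\begin{conjecture}\label{conj:main}
There is a constant $c$ such that $\medn(\grid nn)\le\gamma(\grid nn)+c$ for every $n$.
\end{conjecture}

The best result in this direction is due to Lamprou, Martin and Schewe~\cite{lms}, who proved that $\medn(\grid mn)\le\gamma(\grid mn)+O(m+n)$; see also the recent account in~\cite{calamoneri}. Their strategy alternates between perfect dominating sets of the infinite grid (see Figure~\ref{fig:intro}), and uses a linear number of additional guards along the boundary. In this paper, we remove this linear cost.

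\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
\draw[gray!50] (0,0) grid (9,4);
\foreach \s in {0,5}{
\begin{scope}[shift={(\s,0)}]
\foreach \x/\y in {0/0,3/1,1/2,4/3,2/4} \fill (\x,\y) circle (.17);
\draw[->,very thick] (3,1)--(2.1,1);
\draw[->,very thick] (1,2)--(1,2.9);
\draw[->,very thick] (2,4)--(2.9,4);
\draw[->,very thick] (4,3)--(4,2.1);
\end{scope}}
\begin{scope}[shift={(12,-1)}]
\foreach \x/\y in {0/0,7.5/0,0/4.5,7.5/4.5}{
\fill[gray!30] (\x,\y) rectangle +(1.5,1.5);
\node at (\x+.75,\y+.75) {\scriptsize fort};}
\draw (0,0) rectangle (9,6);
\draw (1.5,0)--(1.5,6) (7.5,0)--(7.5,6) (0,1.5)--(9,1.5) (0,4.5)--(9,4.5);
\node at (4.5,3) {\scriptsize center};
\foreach \x/\y in {4.5/.75,4.5/5.25,.75/3,8.25/3} \node at (\x,\y) {\scriptsize band};
\end{scope}
\end{tikzpicture}
\caption{On the left, a flip between two perfect dominating sets of the infinite grid. On the right, the nine parts into which we cut a finite grid.}
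\label{fig:intro}
\end{figure}

\paragraph{Our results and organization of the paper.}
In Section~\ref{sec:grids}, we prove that $\lfloor(m+2)(n+2)/5\rfloor+40$ guards suffice for all $m,n\ge9$. This determines $\medn(\grid mn)$ up to an additive constant for all $m,n\ge16$, and proves Conjecture~\ref{conj:main} with $c=44$. The strategy is assembled from two simpler ones. Section~\ref{sec:half} treats a half-plane, where the difficulty is to prevent Attacker from pushing more and more guards along the boundary in one direction. Section~\ref{sec:corners} treats the corners, where the reservists are stored. All the case analyses are written out and can be checked by hand.

\paragraph{Related work.}
We take the word ``reservist'' from the \emph{game with reservists} of Bagan, Bousquet, Oijid and Pierron~\cite[Section~6]{bbop}. To analyze the one-guard game on cographs, they play on one part of the graph and replace the rest by a single number, which counts the guards that can be called in. Our treatment of each side of the grid is similar. Two things differ in our setting. Reservists are sent back as well as called, so their number must be bounded in both directions forever. They also have to stand on actual vertices of a graph of bounded degree.

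In the center of the grid we use the Rotate-Square strategy of~\cite{lms}, whose steps we call flips. Our basic boundary pattern, block $C$ below, comes from the classical constructions of dominating sets of grids~\cite{chhw,chang}. Shifting guards along a guarded path is a standard device~\cite{goddard}. Keeping a counter within an interval is the objective of the energy games studied in~\cite{energy}, although we need no result about them.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and view $\grid mn$ as the subgraph of the infinite grid $\mathbb Z^2$ induced by $[n]\times[m]$. The closed neighborhood of a vertex $v$ is $N[v]$. All congruences are modulo $5$.

A \emph{move} from a set of vertices $D$ to a set $D'$ is a bijection $\mu:D\to D'$ with $\mu(v)\in N[v]$ for all $v$. The inverse of a move is a move. To \emph{shift} along a path is to send the guard of each vertex but the last to the next vertex. Defender wins from any member $D$ of a family of sets as soon as, for every member and every vertex outside it, some move leads to a member containing that vertex. All these sets are then dominating, and $\medn(G)\le|D|$. Our bounds also hold if guards may share a vertex, since this can only help Defender (see~\cite{note}).

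A \emph{code} is a set $\{(x,y)\in\mathbb Z^2:\varepsilon x+a\equiv3y\}$, where $a\in\mathbb Z$, and $\varepsilon=\pm1$ is the \emph{hand} of the code. The five codes of each hand partition $\mathbb Z^2$, and a code contains exactly one vertex of every $N[v]$. The symmetries of $\mathbb Z^2$ map codes to codes, and preserve the property of having opposite hands.

Let $Z,Z'$ be codes of opposite hands. The \emph{flip} from $Z$ to $Z'$ sends each $v\in Z$ to the vertex of $Z'\cap N[v]$. It is a move, whose inverse is the flip from $Z'$ to $Z$. Since it fixes $Z\cap Z'$, the edges it uses are pairwise disjoint.

Let $\Pi=\{(x,y):y\ge1\}$ be a half-plane, whose \emph{rows} are numbered by $y$. A \emph{frame} for a code $Z$ is a numbering $p=\varepsilon x+a$ of the columns such that $Z=\{(p,y):p\equiv3y\}$. It is unique up to adding a multiple of $5$ to $p$. In a frame, \emph{right} is the direction in which $p$ increases, and \emph{line $k$} is the vertical line between columns $k-1$ and $k$. The \emph{residue} of this line is $k\bmod5$. It depends on $Z$ but not on the frame.

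If $Z'$ has the hand opposite to $Z$, its frames are of the form $p'=\tau-p$, and line $k$ becomes line $\tau+1-k$. We call $t=\tau\bmod5$ the \emph{type} of the flip. In the old frame, we have $Z'=\{(p,y):p\equiv t+2y\}$, which gives the following.

\begin{observation}\label{obs:flip}
In a flip of type $t$, the guards of row $y$ stay, go right, go down, go up or go left according as $t-y\equiv0,1,2,3$ or $4$.
\end{observation}

\section{Grids}\label{sec:grids}

This section derives our main result from two propositions, which are proved in the next two sections.

\begin{theorem}\label{thm:main}
For all $m,n\ge9$, we have $\displaystyle\medn(\grid mn)\le\left\lfloor\frac{(m+2)(n+2)}5\right\rfloor+40$.
\end{theorem}

\begin{corollary}\label{cor:main}
We have $\medn(\grid mn)\le\gamma(\grid mn)+44$ whenever $m,n\ge16$ or $m=n$. In particular, Conjecture~\ref{conj:main} holds.
\end{corollary}

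\begin{proof}
For $m,n\ge16$, combine Theorem~\ref{thm:main} with~\eqref{eq:gamma}. The case $m=n=1$ is trivial. For $2\le m=n\le15$, the grid has a cycle that misses at most one vertex. A cycle of length $\ell$ is defended by rotating a dominating set of size $\lceil\ell/3\rceil$, so $\medn\le n^2/3+2$. As $\gamma\ge n^2/5$, the difference is at most $32$.
\end{proof}

\subsection{The two ingredients}

We first describe what we need on a half-plane. Each line carries an integer counter, its level, which will account for the guards crossing it in fifths of a guard. Let $\Gamma$ be the following symmetric matrix, indexed by the residues $0,\dots,4$:
\[
\Gamma=\begin{pmatrix}7&7&6&4&6\\7&6&9&6&7\\6&9&6&7&7\\4&6&7&7&6\\6&7&7&6&4\end{pmatrix}.
\]

\begin{definition}\label{def:transition}
A \emph{position} is a triple $(Z,D,T)$, where $Z$ is a code, $D\subseteq\Pi$ is a set of guards that coincides with $Z$ on the rows $y\ge3$, and $T$ assigns an integer \emph{level} to every line.

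A \emph{transition} from $(Z,D,T)$ to $(Z',D',T')$, where $Z$ and $Z'$ have opposite hands, is a move from $D$ to $D'$ such that:
\begin{enumerate}
\item[\rm(T1)] every guard that starts or ends in a row $y\ge3$ goes from a vertex of $Z$ to its image under the flip from $Z$ to $Z'$;
\item[\rm(T2)] every line is crossed in at most two of the rows $1,2,3,4$, and not in both rows $3$ and $4$;
\item[\rm(T3)] for every line $\ell$, with residue $i$ for $Z$ and $i'$ for $Z'$, we have
\[5f(\ell)+T(\ell)+T'(\ell)=\Gamma(i,i'),\]
where $f(\ell)$ is the net number of guards that cross $\ell$ in rows $1$ to $4$, counted positively to the right in a frame for $Z$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:half}
There is a set $\mathcal P$ of positions with the following properties.
\begin{enumerate}
\item[\rm(i)] Every code is the code of a position of $\mathcal P$ in which all the levels equal $2$ and each column has exactly one guard in rows $1$ to $4$.
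\item[\rm(ii)] In every position of $\mathcal P$, the level of a line of residue $0,1,2,3,4$ lies respectively in
\[[-1,6],\qquad[1,8],\qquad[0,7],\qquad[-3,6],\qquad[0,7].\]
\item[\rm(iii)] For every $(Z,D,T)\in\mathcal P$ and every code $Z'$ of the opposite hand, there is a transition to a position of $\mathcal P$ with code $Z'$.
\item[\rm(iv)] For every $(Z,D,T)\in\mathcal P$ and every $v\in\Pi\setminus D$, there is a transition to a position of $\mathcal P$ in which $v$ is guarded.
\end{enumerate}
\end{proposition}

We turn to the corners. A \emph{fort} is a copy of $[4]\times[4]$, where $(1,1)$ is the corner of the grid. Its \emph{court} is $\{2,3\}^2$, and its \emph{wall} $W$ consists of the twelve other vertices. The wall will always be guarded, and the guards of the court are the \emph{reservists}. A subset $R$ of the court is \emph{admissible} if $|R|=1$ or $(3,3)\in R$.

A \emph{request} is a pair $(I,O)$ of disjoint subsets of $W$, the \emph{entries} and the \emph{exits}, with the following property. The set $I\cup O$ splits into an \emph{east part}, made of vertices $(4,i)$, and a \emph{north part}, made of vertices $(i,4)$. Each part has at most two vertices, of which at most one has $i\ge3$.

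\begin{proposition}\label{prop:fort}
Let $R$ be admissible.
\begin{enumerate}
\item[\rm(i)] Let $(I,O)$ be a request with $1\le|R|+|I|-|O|\le4$. Then there is a move from $(W\cup R)\setminus O$ to $(W\cup R')\setminus I$ for some admissible $R'$.
\item[\rm(ii)] For every vertex $v$ of the court, there is a move from $W\cup R$ to $W\cup R'$ for some admissible $R'$ containing $v$.
\end{enumerate}
\end{proposition}

\subsection{Counting the reservists}

We cut the grid into nine rectangles, as in Figure~\ref{fig:intro}: four forts, four \emph{bands} of width $4$ between them, and the \emph{center} $\{5,\dots,n-4\}\times\{5,\dots,m-4\}$. Since $m,n\ge9$, every edge between two parts joins a band to the center or to a fort. Each side of the grid is the first row of a half-plane containing the grid, to which we apply Proposition~\ref{prop:half}.

Fix a code $Z$ and, for each side, a position of $\mathcal P$ with code $Z$. Consider a fort. Each of the two sides through it has a line that separates the fort from the band of this side. We call it the \emph{border} of the side. The side is \emph{outgoing} if its frame increases from the fort to the band, and \emph{incoming} otherwise.

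\begin{observation}\label{obs:corner}
One side is outgoing and the other is incoming. If the border of the outgoing side has residue $\rho$, then the border of the incoming side has residue $2\rho+1$.
\end{observation}

\begin{proof}
Place the corner at $(1,1)$. Exchanging $x$ and $y$ changes the hand, so we may assume that $Z=\{x+\rho\equiv3y\}$. Then $x+\rho$ is a frame for the bottom side, which is outgoing, and its border is line $5+\rho$. The code can also be written $2\rho-y\equiv3x$. So $2\rho-y$ is a frame for the left side, which is incoming, and its border is line $2\rho-4$.
\end{proof}

Let $T_{\rm out}$ and $T_{\rm in}$ be the levels of the two borders. The \emph{balance} of the fort is
\[
\Phi=T_{\rm out}-T_{\rm in}+\chi(\rho),\qquad\text{where }(\chi(0),\dots,\chi(4))=(1,-1,-1,1,0).
\]

\begin{lemma}\label{lem:balance}
We have $-9\le\Phi\le10$. Moreover, assume that both sides perform transitions to positions of $\mathcal P$ with the same code $Z'$. Let $\Phi'$ be the new balance, and let $\Delta$ be the net number of guards that cross the two borders towards the fort in rows $1$ to $4$. Then $5\Delta=\Phi-\Phi'$.
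\end{lemma}

\begin{proof}
By Proposition~\ref{prop:half}(ii) and Observation~\ref{obs:corner}, for $\rho=0,1,2,3,4$ the balance lies respectively in $[-8,6]$, $[-6,10]$, $[-7,7]$, $[-9,7]$ and $[-7,7]$.

Give index $1$ to the side that is outgoing for $Z$, and index $2$ to the other one. A flip reverses the frames, so side $2$ is outgoing for $Z'$. Let $\rho'$ be the new residue of its border. Condition (T3) on the two borders reads
\[
5f_1+T_1+T_1'=\Gamma(\rho,2\rho'+1),\qquad 5f_2+T_2+T_2'=\Gamma(2\rho+1,\rho').
\]
Now the matrix
\[
\bigl(\Gamma(2\rho+1,\rho')-\chi(\rho)\bigr)_{\rho,\rho'}=
\begin{pmatrix}6&5&8&5&6\\5&7&8&8&7\\8&8&7&5&7\\5&8&5&6&6\\6&7&7&6&4\end{pmatrix}
\]
is symmetric, and so is $\Gamma$. Hence $\Gamma(2\rho+1,\rho')-\Gamma(\rho,2\rho'+1)=\chi(\rho)-\chi(\rho')$. Since $\Delta=f_2-f_1$, we obtain
\[
5\Delta=\bigl(T_1-T_2+\chi(\rho)\bigr)-\bigl(T_2'-T_1'+\chi(\rho')\bigr)=\Phi-\Phi'.\qedhere
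\]
\end{proof}

We can now assemble the strategy.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Defender maintains a code $Z$, a position of $\mathcal P$ with code $Z$ for each side, and an admissible set $R$ for each fort, subject to the invariant
\begin{equation}\label{eq:inv}
11\le5|R|+\Phi\le15\qquad\text{for each fort.}
\end{equation}
Her guards occupy the vertices of $Z$ in the center, the guarded vertices of each position in the corresponding band, and $W\cup R$ in each fort. Outside its band, a position is used only for bookkeeping.

Initially, she takes a code with at most $\lfloor(m-8)(n-8)/5\rfloor$ vertices in the center, and the positions of Proposition~\ref{prop:half}(i). Then $\Phi\in\{-1,0,1\}$ for each fort. She satisfies~\eqref{eq:inv} by taking $|R|=2$ if $\Phi=1$, and $|R|=3$ otherwise. The number of guards is at most
\[
\left\lfloor\frac{(m-8)(n-8)}5\right\rfloor+2(m-8)+2(n-8)+4\cdot15=\left\lfloor\frac{(m+2)(n+2)}5\right\rfloor+40.
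\]

Let $v$ be the attacked vertex. If $v$ is in a fort, it lies in the court. Defender applies Proposition~\ref{prop:fort}(ii) and changes nothing else. Otherwise, she chooses a code $Z'$ of the opposite hand and four transitions as follows.
\begin{itemize}
\item If $v$ is in the center, $Z'$ is the code of that hand containing $v$. Each side uses Proposition~\ref{prop:half}(iii).
\item If $v$ is in a band, the corresponding side uses Proposition~\ref{prop:half}(iv), which determines $Z'$. The three other sides use Proposition~\ref{prop:half}(iii).
\end{itemize}
The guards of the center follow the flip from $Z$ to $Z'$, and the guards of each band follow the transition of its side. By (T1), these prescriptions agree on the edges between the center and the bands.

It remains to handle the edges between a fort and its two bands. If two guards are to be exchanged along such an edge, both stay instead. Let $I$ be the set of vertices of the fort that receive a guard from a band, and let $O$ be the set of those that must send a guard to a band. The only vertex of the fort adjacent to both bands is $(4,4)$. By (T1), and since the edges used by a flip are disjoint, at most one of its two edges leaving the fort is used. Together with (T2), this shows that $(I,O)$ is a request, and $|I|-|O|=\Delta$.

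Let $r'=|R|+\Delta$. By Lemma~\ref{lem:balance}, we have $5r'+\Phi'=5|R|+\Phi\in[11,15]$ and $-9\le\Phi'\le10$. Hence $1\le5r'\le24$, that is, $1\le r'\le4$. Proposition~\ref{prop:fort}(i) then moves the guards that remain in the fort so that, together with the arriving guards, they occupy $W\cup R'$ for an admissible set $R'$ of size $r'$.

Altogether, this is a move of the grid. It brings a guard to $v$ and preserves~\eqref{eq:inv}, so Defender can play forever.
\end{proof}

\section{Half-planes}\label{sec:half}

We now prove Proposition~\ref{prop:half}. We first list the positions, then the transitions, and finally check that every attack can be answered. Throughout the section we work in a frame, and we abbreviate the vertex $(p,1)$ as $p$ and the vertex $(p,2)$ as $\ov p$.

\subsection{The positions}

For $j\in\mathbb Z$, \emph{block $j$} consists of the columns $5j,\dots,5j+4$. Up to translation by $5j$, its guards in rows $3$ and $4$ are $(4,3)$ and $(2,4)$. Its guards in rows $1$ and $2$ form one of the following patterns (see Figure~\ref{fig:blocks}):
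\[
B=(1,\ov1,3),\qquad C=(0,\ov1,3),\qquad E=(\ov1,\ov2,4),\qquad H=(\ov1,\ov2,2).
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.5]
\foreach \s/\n in {0/B,7/C,14/E,21/H}{
\begin{scope}[shift={(\s,0)}]
\draw[gray!50] (0,1) grid (4,4);
\fill[gray] (4,3) circle (.2);
\fill[gray] (2,4) circle (.2);
\node at (2,0) {$\n$};
\end{scope}}
\foreach \x/\y in {1/1,1/2,3/1,7/1,8/2,10/1,15/2,16/2,18/1,22/2,23/2,23/1} \fill (\x,\y) circle (.2);
\end{tikzpicture}
\caption{The four patterns. The gray guards, in rows $3$ and $4$, are imposed by the code.}
\label{fig:blocks}
\end{figure}

We use two kinds of sets of guards.
\begin{itemize}
\item A word of three patterns, such as $EHC$, gives the pattern of all the blocks $j<0$, that of block $0$, and that of all the blocks $j>0$.
\item For $X\in\{B,E\}$, the set $C{*}X$ has pattern $C$ in the blocks $j<0$ and pattern $X$ in the blocks $j\ge0$. It also has one \emph{spare} guard, on the vertex $-1$ or $0$.
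\end{itemize}
Let $n_k$ be the number of guards in rows $1$ to $4$ of column $k$. A subscript $s$ specifies the levels by
\begin{equation}\label{eq:level}
T(-5)=s,\qquad T(k+1)=T(k)+5-5n_k\quad(k\in\mathbb Z).
\end{equation}
The set $\mathcal P$ consists of the following positions, for all codes and all frames:
\begin{gather*}
BBB_s\ (0\le s\le3),\qquad BBC_s\ (1\le s\le3),\qquad CCC_s\ (1\le s\le6),\qquad EEE_s\ (-1\le s\le2),\\
EEC_1,\quad EEC_2,\quad EHC_2,\quad \CB_5,\quad \CB_6,\quad \CE_4,\quad \CE_5.
\end{gather*}
In $\CE_5$ we require the spare guard to be on $0$. In the other cases both places are allowed.

\begin{lemma}\label{lem:levels}
The set $\mathcal P$ satisfies items {\rm(i)} and {\rm(ii)} of Proposition~\ref{prop:half}.
\end{lemma}

\begin{proof}
Item (i) is given by $CCC_2$. Define the \emph{base} of a block to be $s$, except for the blocks $j\ge0$ of $C{*}X_s$, whose base is $s-5$. By~\eqref{eq:level}, the level of line $5j+i$ is the base of block $j$ plus the following correction.
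\[
\begin{array}{c|rrrrr|c}
&i=0&1&2&3&4&\text{possible bases}\\\hline
B&0&5&0&0&0&[0,3]\\
C&0&0&0&0&0&[1,6]\\
E&0&5&5&0&5&[-1,2]\\
H&0&5&5&-5&0&\{2\}
\end{array}
\]
The only exception is line $0$ when there is a spare guard on $0$. Its level is then $s\in\{4,5,6\}$. Item (ii) follows.
\end{proof}

\subsection{The transitions}

In a transition of type $t$, the guards of the rows $y\ge3$ follow the flip. By Observation~\ref{obs:flip}, the flip uses edges between rows $2$ and $3$ only when $t=0$. In that case, in every block, the guard on $\ov1$ goes up and the guard on $(4,3)$ comes down to $\ov4$.

Table~\ref{tab:blocks} lists the ways in which the three guards of a block may move. The arrows refer to the guards in the order in which the pattern was defined, and $\circ$ means that the guard stays. The \emph{image} is the resulting set of guards in rows $1$ and $2$, written in the old frame and up to translation by $5j$. For $t=0$ it includes the guard coming from row $3$. The last column will be used for the levels.

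\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{cclccccc}
\toprule
$t$&name&image&from $B$&from $C$&from $E$&from $H$&new base\\
\midrule
0&$\ib$&$2,4,\ov4$&&&\mU\mD\mS&&$2-\sigma$\\
&$\ic$&$0,2,\ov4$&\mL\mU\mL&\mS\mU\mL&&&$7-\sigma$\\
&$\ic^+$&$2,\ov4,5$&&&\mU\mD\mR&&$2-\sigma$\\
&$\ie$&$1,\ov3,\ov4$&\mS\mU\mU&\mR\mU\mU&&&$2-\sigma$\\
&$\ia$&$1,2,\ov4$&&&&\mU\mD\mL&\\
\midrule
1&$\ib$&$0,\ov0,3$&&\mS\mL\mS&&&$6-\sigma$\\
&$\ic$&$\ov0,1,3$&\mS\mL\mS&\mR\mL\mS&&&$6-\sigma$\\
&$\ie$&$\ov0,2,\ov4$&&&\mL\mD\mU&&$1-\sigma$\\
&$\ia$&$\ov0,2,3$&&&&\mL\mD\mR&\\
&$\ih$&$\ov0,1,4$&&\mR\mL\mR&&&\\
\midrule
2&$\ib$&$1,\ov1,4$&\mS\mS\mR&\mR\mS\mR&\mD\mL\mS&&$4-\sigma$\\
&$\ic$&$\ov1,2,4$&\mR\mS\mR&&\mS\mD\mS&&$4-\sigma$\\
&$\ic^-$&$-1,\ov1,2$&&\mL\mS\mL&&&$9-\sigma$\\
&$\ie$&$\ov0,\ov1,3$&&\mU\mS\mS&\mL\mL\mL&\mL\mL\mR&$4-\sigma$\\
&$\ih$&$\ov1,2,5$&&&\mS\mD\mR&&\\
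\midrule
3&$\ib$&$0,2,\ov2$&&\mS\mR\mL&&&$6-\sigma$\\
&$\ic$&$0,\ov2,3$&\mL\mR\mS&\mS\mR\mS&&&$6-\sigma$\\
&$\ie$&$\ov1,\ov2,4$&&&\mS\mS\mS&&$1-\sigma$\\
&$\ia$&$\ov1,\ov2,3$&&&\mS\mS\mL&\mS\mS\mR&\\
\midrule
4&$\ib$&$1,3,\ov3$&&&\mD\mR\mL&\mD\mR\mR&$2-\sigma$\\
&$\ic^-$&$-1,1,\ov3$&&\mL\mD\mU&&&$7-\sigma$\\
&$\ie$&$0,\ov2,\ov3$&\mL\mR\mU&\mS\mR\mU&&&$2-\sigma$\\
\bottomrule
\end{tabular}
\caption{The moves of a block of base $\sigma$.}
\label{tab:blocks}
\end{table}

The strategy is given in Table~\ref{tab:strategy}. Each entry consists of a rule and of the position it produces. The rules are read as follows, with the images of type $t$.
\begin{itemize}
\item A single name is applied to all the blocks.
\item Three names are applied respectively to the blocks $j<0$, to block $0$, and to the blocks $j>0$.
\item In a rule such as $\ic[0]\ie$, the first name is applied to the blocks $j<0$ and the last one to the blocks $j\ge0$. The spare guard goes to the vertex in brackets.
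\item Rule $(\star)$ has a parameter $q$, which is any integer such that all the blocks $j\le q$ have pattern $E$. It applies $\ic$ to the blocks $j<q$, $\ih$ to block $q$, and $\ie$ to the blocks $j>q$.
\item Rule $(\dagger)$ replaces $\ic[1]\ie$ when the spare guard is on $-1$, in which case $s=4$. It applies $\ic$ to the blocks $j<-1$, $\ih$ to block $-1$, and $\ie$ to the blocks $j\ge0$. The spare guard goes up to $\ov{-1}$.
\end{itemize}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\resizebox{\textwidth}{!}{$
\begin{array}{|c|l|l|l|l|l|l|}
\hline
&\text{position}&t=0&t=1&t=2&t=3&t=4\\\hline
1&BBB_0&\ie:EEE_2&\ic:CCC_6&\ic:CCC_4&\ic:CCC_6&\ie:EEE_2\\\hline
2&BBB_s,BBC_s,CCC_s&\ic:CCC_{7-s}&\ic:CCC_{6-s}&\ib:BBB_{4-s}&\ic:CCC_{6-s}&\ie:EEE_{2-s}\\
&(1\le s\le3)&&&&&\\\hline
3&CCC_s\ (4\le s\le6)&\ic:CCC_{7-s}&\ib:BBB_{6-s}&\ic^-:CCC_{9-s}&\ib:BBB_{6-s}&\ic^-:CCC_{7-s}\\\hline
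4&EEE_s\ (-1\le s\le1)&\ic^+:CCC_{2-s}&\ie:EEE_{1-s}&\ic:CCC_{4-s}&\ie:EEE_{1-s}&\ib:BBB_{2-s}\\\hline
5&EEE_2&\ib:BBB_0&\ie:EEE_{-1}&(\star):EHC_2&\ie:EEE_{-1}&\ib:BBB_0\\\hline
6&EEC_1&\ib\ib\ic:\CB_6&\ie\ie\ic:\CE_5&\ib:BBB_3&\ie\ia\ic:\CE_5&\ib\ib\ic^-:\CB_6\\
&&\ic^+\ic^+\ie:EEC_1&&&&\\\hline
7&EEC_2&\ib\ib\ic:\CB_5&\ie\ie\ic:\CE_4&(\star):EHC_2&\ie\ia\ic:\CE_4&\ib\ib\ic^-:\CB_5\\\hline
8&EHC_2&\ib\ia\ic:\CB_5&\ie\ia\ic:\CE_4&(\star):EHC_2&\ie\ia\ic:\CE_4&\ib\ib\ic^-:\CB_5\\\hline
9&\CB_s\ (s=5,6)&\ic[0]\ie:EEC_{7-s}&\ib[0]\ic:\CB_{11-s}&\ic^-[-1]\ic:CCC_{9-s}&\ib[-1]\ic:\CB_{11-s}&\ic^-[-1]\ie:EEC_{7-s}\\\hline
10&\CE_s\ (s=4,5)&\ic[0]\ic^+:CCC_{7-s}&\ic[1]\ie:EEC_{6-s}&\ic^-[-1]\ic:CCC_{9-s}&\ic[-1]\ie:EEC_{6-s}&\ic^-[-1]\ib:BBC_{7-s}\\
&&&(\dagger):EHC_2&&&\\\hline
\end{array}$}
\caption{The strategy on a half-plane, in ten cases. In case $6$, both rules of type $0$ are available.}
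\label{tab:strategy}
\end{table}

Every position of $\mathcal P$ has a rule of every type. Item (iii) of Proposition~\ref{prop:half} therefore follows from the next three lemmas.

\begin{lemma}\label{lem:moves}
Each rule of Table~\ref{tab:strategy} is a move satisfying {\rm(T1)}. In a suitable frame $p'=\tau-p$ with $\tau\equiv t$, it produces the guards of the announced position, and this position belongs to $\mathcal P$.
\end{lemma}

\begin{proof}
Every pair of a pattern and an image used in Table~\ref{tab:strategy} has arrows in Table~\ref{tab:blocks}, and the spare guard travels along at most one edge. For $t=0$, the guard on $\ov1$ always goes up, and no other guard leaves the first two rows. For $t\neq0$, no guard leaves them. This gives (T1).

Consider the reflection $p\mapsto t-p$, with columns taken modulo $5$. It maps the image $\ib$ to $B$, the images $\ic$ and $\ic^\pm$ to $C$, and the image $\ie$ to $E$. So a stretch of blocks using one of these images produces the corresponding periodic pattern, without collision. This settles the rules with a single name.

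For the other rules, it remains to look at the place where the image changes. Table~\ref{tab:junctions} gives $\tau$ and the new coordinates of the guards coming from the blocks $1,0,-1$ and of the spare guard. For block $j$, these are the values $\tau-5j-p$ with $p$ in its image. The blocks $j\ge2$ and $j\le-2$ continue periodically; in $(\dagger)$, block $-2$ gives $8,10,\ov{11}$. In each case the vertices are distinct and form the announced set.

Finally, all the subscripts in Table~\ref{tab:strategy} lie in the allowed ranges. The position $\CE_5$ is produced only by $\ie\ie\ic$ of type $1$ and $\ie\ia\ic$ of type $3$, and both put the new spare guard on $0$.
\end{proof}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
$\begin{array}{clr|llcl|c}
\hline
t&\text{rule}&\tau&\text{block }1&\text{block }0&\text{spare}&\text{block }{-1}&\text{result}\\\hline
0&\ib\ib\ic&5&\ov{-4},-2,0&1,\ov1,3&&6,\ov6,8&\CB\\
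&\ic^+\ic^+\ie&10&\ov1,\ov2,4&5,\ov6,8&&10,\ov{11},13&EEC\\
&\ib\ia\ic&0&\ov{-9},-7,-5&\ov{-4},-2,-1&&1,\ov1,3&\CB\\
&\ic[0]\ie&5&\ov{-4},\ov{-3},-1&\ov1,\ov2,4&5&\ov6,8,10&EEC\\
&\ic[0]\ic^+&0&-10,\ov{-9},-7&-5,\ov{-4},-2&0&\ov1,3,5&CCC\\\hline
1&\ie\ie\ic&6&-2,0,\ov1&\ov2,4,\ov6&&\ov7,9,\ov{11}&\CE\\
&\ie\ia\ic&1&-7,-5,\ov{-4}&-2,-1,\ov1&&\ov2,4,\ov6&\CE\\
&\ib[0]\ic&1&-7,-5,\ov{-4}&-2,0,\ov1&1&3,6,\ov6&\CB\\
&\ic[1]\ie&6&\ov{-3},-1,\ov1&\ov2,4,\ov6&5&8,10,\ov{11}&EEC\\
&(\dagger)&1&\ov{-8},-6,\ov{-4}&\ov{-3},-1,\ov1&\ov2&2,5,\ov6&EHC\\\hline
2&\ic^-[-1]\ic&2&-7,-5,\ov{-4}&-2,0,\ov1&3&5,\ov6,8&CCC\\
&(\star)&7&-1,\ov1,\ov2&2,5,\ov6&&8,10,\ov{11}&EHC\\\hline
3&\ie\ia\ic&3&-5,\ov{-4},-2&0,\ov1,\ov2&&4,\ov6,\ov7&\CE\\
&\ib[-1]\ic&-2&-10,\ov{-9},-7&-5,\ov{-4},-2&-1&1,\ov1,3&\CB\\
&\ic[-1]\ie&3&-6,\ov{-4},\ov{-3}&-1,\ov1,\ov2&4&5,\ov6,8&EEC\\\hline
4&\ib\ib\ic^-&4&\ov{-4},-2,0&1,\ov1,3&&6,\ov6,8&\CB\\
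&\ic^-[-1]\ie&4&\ov{-4},\ov{-3},-1&\ov1,\ov2,4&5&\ov6,8,10&EEC\\
&\ic^-[-1]\ib&4&-4,\ov{-4},-2&1,\ov1,3&5&\ov6,8,10&BBC\\\hline
\end{array}$
\caption{Where the guards near the junction arrive, in the new frame $p'=\tau-p$. For $(\star)$, the blocks are renumbered so that $q=0$.}
\label{tab:junctions}
\end{table}

\begin{lemma}\label{lem:crossing}
Each rule of Table~\ref{tab:strategy} satisfies {\rm(T2)}.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:flip}, at most one of the rows $3$ and $4$ moves horizontally, and neither does for $t=1$. For $t=0,2,3,4$, the lines crossed in these rows have residue $3,4,2,0$ respectively. It is enough to show that such a line is not also crossed in both rows $1$ and $2$.

The guards of row $2$ stand in columns congruent to $1$ or $2$, so they never cross a line of residue $4$ or $0$. This handles $t=2$ and $t=4$. By Table~\ref{tab:blocks}, no guard of row $2$ moves horizontally when $t=0$. When $t=3$, no guard of row $1$, spare or not, crosses a line of residue $2$.
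\end{proof}

\begin{lemma}\label{lem:flux}
Each rule of Table~\ref{tab:strategy} satisfies {\rm(T3)}.
\end{lemma}

\begin{proof}
Write $T$ in the old frame and $T'$ in the new one, and let
\[S(k)=5f(k)+T(k)+T'(\tau+1-k).\]
We must show that $S(k)=\Gamma(k,t+1-k)$ for all $k$. We first reduce this to a single line.

Let $n_k$ and $n'_k$ count the guards in rows $1$ to $4$ of the old column $k$, before and after the move. Let $g_k$ be the net number of guards that go down from row $5$ to row $4$ in this column. Counting guards, and applying~\eqref{eq:level} in both frames, we get
\begin{align*}
f(k+1)-f(k)&=g_k+n_k-n'_k,\\
T(k+1)-T(k)&=5-5n_k,\\
T'(\tau-k)-T'(\tau+1-k)&=5n'_k-5.
\end{align*}
Hence $S(k+1)-S(k)=5g_k$. By Observation~\ref{obs:flip}, $g_k=0$ unless $t=2$. For $t=2$, we have $g_k=1$ if $k\equiv0$, $g_k=-1$ if $k\equiv2$, and $g_k=0$ otherwise. On the other hand, $\Gamma(k,t+1-k)$ equals $7$ for $t\in\{0,4\}$ and $6$ for $t\in\{1,3\}$. For $t=2$, it equals $9$ if $k\equiv1,2$, and $4$ otherwise. So $S(k)-\Gamma(k,t+1-k)$ does not depend on $k$.

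Now take $k=5j$ with $j$ large. All the blocks around this line use the same image and have the same base $\sigma$, which is $s-5$ in cases $9$ and $10$, and the subscript $s$ of the position otherwise. We have $T(k)=\sigma$. By Table~\ref{tab:blocks}, and since the guard on $(4,3)$ goes right when $t=4$,
\[
f(k)=\begin{cases}1&\text{for $\ic^+$ of type $0$, and for $\ib$ and $\ie$ of type $4$,}\\-1&\text{for $\ic^-$ of type $2$,}\\0&\text{otherwise.}\end{cases}
\]
In the new frame, the line lies far to the left and has residue $t+1$. Its level is thus $s'+\delta$, where $s'$ is the new subscript and $\delta$ is the correction from the proof of Lemma~\ref{lem:levels}. Namely, $\delta=5$ for $\ib$ of type $0$ and for $\ie$ of type $0$, $1$ or $3$, and $\delta=0$ otherwise. So (T3) holds if and only if
\[s'=\Gamma(0,t+1)-\sigma-5f(k)-\delta.\]
As $\Gamma(0,t+1)=7,6,4,6,7$ for $t=0,\dots,4$, the right-hand side is the last column of Table~\ref{tab:blocks}. In every entry of Table~\ref{tab:strategy}, the new subscript is this value for the image applied to the rightmost blocks.
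\end{proof}

\subsection{Answering the attacks}

The following lemma completes the proof of Proposition~\ref{prop:half}.

\begin{lemma}\label{lem:attacks}
The set $\mathcal P$ satisfies item {\rm(iv)} of Proposition~\ref{prop:half}.
\end{lemma}

\begin{proof}
Every pattern contains $\ov1$, so the guards of a position include all the vertices of its code in the rows $y\ge2$. If $v$ lies in such a row, we use a transition to the code of the opposite hand that contains $v$.

Assume now that $v$ is the unguarded vertex $5j+i$ of row $1$, with $0\le i\le4$. Note that $i\ne3$ if block $j$ has pattern $B$ or $C$, and $i\neq4$ if it has pattern $E$. We follow the cases of Table~\ref{tab:strategy}, reading the images in Table~\ref{tab:blocks}.
\begin{itemize}
\item In case $1$, we have $i\in\{0,2,4\}$. Use type $3$ for $i=0$, and type $2$ otherwise.
\item In cases $2$, $3$ and $4$, use type $0$ for $i\in\{0,2\}$. For the other values, use type $2$ in case $2$, and type $4$ in cases $3$ and $4$.
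\item In cases $5$ to $8$, use the first rule of type $0$ for $i=2$, and type $4$ for $i\in\{1,3\}$. If $i=4$, then block $j$ has pattern $H$ or $C$, so block $j+1$ has pattern $C$, and its image $\ic^-$ of type $4$ contains $v$. If $i=0$, then block $j$ has pattern $E$ or $H$, so all the previous blocks have pattern $E$. Use $\ic^+\ic^+\ie$ in case $6$, and $(\star)$ with $q=j-1$ in the other cases. The image of block $j-1$ then contains $v$.
\item In case $9$, the rule of type $2$ guards all the vertices of row $1$ with $i\in\{2,4\}$. What remains is $i=1$ in a block $C$ and $i=0$ in a block $B$. Both are guarded by the rule of type $4$.
\item In case $10$, use type $0$ for $i\in\{0,2\}$, type $2$ for $i=4$, and type $4$ for $i\in\{1,3\}$.\qedhere
\end{itemize}
\end{proof}

\section{Corners}\label{sec:corners}

This section proves Proposition~\ref{prop:fort}. Let $d=(3,3)$. The main step is to route the guards along the wall.

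\begin{lemma}\label{lem:link}
Let $(I,O)$ be a request with $k=|I|-|O|\in\{0,1,2,3\}$. Let $K$ be a set of $k$ vertices of the court, containing $d$ if $k\ge1$. Then there is a move from $W\setminus O$ to $(W\cup K)\setminus I$.
\end{lemma}

\begin{proof}
It is enough to find $|I|$ disjoint paths from $I$ to $O\cup K$ inside $W\cup K$, and to shift along them.

If the east or the north part consists of one entry and one exit, we join them along their side of the fort and discard them. This path contains $(4,4)$ only if $(4,4)$ belongs to that part. Let $\alpha$ and $\beta$ be the number of entries minus the number of exits in the east and north part respectively. By symmetry, we may assume that $\alpha\ge\beta$. Since $\alpha+\beta=k\ge0$, we have $\alpha\ge|\beta|$. If $\alpha=0$, we are done. Otherwise, the east part consists of $\alpha$ entries. Let $u$ be the highest one, and let $L$ be the path
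\[(4,1),\ (3,1),\ (2,1),\ (1,1),\ (1,2),\ (1,3),\ (1,4).\]

Assume that $k=0$, so that the north part consists of $\alpha$ exits. Join $u$ to the rightmost exit through $(4,4)$. If $\alpha=2$, join the other entry to the other exit by going down to $(4,1)$, along $L$, and then to the right.

Assume now that $k\ge1$. Since also $k\le3$, we have $|\beta|\le1$. Join $u$ to $(4,3)$ along the east side, and then to $d$. At most one vertex remains in each part. The east one is lower than $u$ and has height at most $2$, so it can go down to $(4,1)$. The north one can go left to $(1,4)$. These paths avoid the previous ones.

If $\beta=-1$, then $\alpha=2$ and $K=\{d\}$, and we connect the two remaining vertices by $L$. Otherwise, the remaining vertices are $k-1$ entries, which reach $L$ at distinct ends. The court vertices $(3,2)$, $(2,2)$ and $(2,3)$ are adjacent to the distinct vertices $(3,1)$, $(2,1)$ and $(1,3)$ of $L$. So disjoint end segments of $L$ lead these entries to $K\setminus\{d\}$.
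\end{proof}

Inside the court, the reservists move almost freely.

\begin{observation}\label{obs:court}
There is a move between any two subsets of the court of the same size $r\ge2$.
\end{observation}

\begin{proof}
The court is a $4$-cycle. The closed neighborhood of a vertex misses only one vertex of it, and the closed neighborhoods of two vertices cover it. So Hall's condition holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fort}]
For (i), let $k=|I|-|O|$. Since $|R|$ and $|R|+k$ both lie in $[1,4]$, we have $|k|\le3$. If $k=0$, we apply Lemma~\ref{lem:link} and keep $R'=R$.

Assume that $k>0$. If $|R|\ge2$, choose sets $K\subseteq R'$ in the court, of sizes $k$ and $|R|+k$, with $d\in K$. The reservists move to $R'\setminus K$ by Observation~\ref{obs:court}. If $|R|=1$, the reservist moves to, or stays on, a vertex $w\in\{(2,3),(3,2)\}$. We then choose $K$ of size $k$ containing $d$ and not $w$, and set $R'=K\cup\{w\}$. In both cases, Lemma~\ref{lem:link} completes the move.

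Assume that $k<0$. Then $|R|\ge2$, so $d\in R$. Choose $K\subseteq R$ of size $-k$ containing $d$. Applying Lemma~\ref{lem:link} to the request $(O,I)$ and inverting the result, we obtain a move from $(W\cup K)\setminus O$ to $W\setminus I$. The set $R\setminus K$ is either a single vertex, which is admissible, or can be moved to an admissible set by Observation~\ref{obs:court}.

For (ii), we may assume that $v\notin R$. If $|R|\ge2$, the reservists move to a set containing $d$ and $v$, by Observation~\ref{obs:court}. If $|R|=1$, recall that every vertex of the court has a neighbor on the wall. We shift along a path from the reservist to $v$ whose inner vertices lie on the wall.
\end{proof}

\section{Conclusion}

The table below compares the bounds on $\medn(\grid mn)$ for $m,n\ge16$, where $N=\lfloor(m+2)(n+2)/5\rfloor$.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
&bound&reference\\\hline
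Lower bound&$N-4$&\cite{gprt}\\\hline
Previous upper bound&$N+O(m+n)$&\cite{lms}\\\hline
New upper bound&$N+40$&Theorem~\ref{thm:main}\\\hline
\end{tabular}
\end{center}

We end with some questions left open by this work.
\begin{enumerate}
\item What is the best constant in Corollary~\ref{cor:main}? Most of ours comes from keeping the walls fully guarded.
\item For large $m$ and $n$, does $\medn(\grid mn)-\gamma(\grid mn)$ depend only on the residues of $m$ and $n$ modulo $5$?
\item On the $n\times n$ strong grid, the gap between $\medn$ and $\gamma$ is $O(n^{3/2})$~\cite{mnp}. Can a similar accounting of the reservists reduce this bound?
\item In the spirit of~\cite{bbop}, how many turns does Attacker need to win on a large grid against $\medn-1$ guards?
\end{enumerate}

\end{document}
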